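\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optc}{\mathrm{OPT}^{\mathrm{cont}}}
\newcommand{\optd}{\mathrm{OPT}^{\mathrm{disc}}}
\newcommand{\HS}{H_{\Sigma}}
\newcommand{\Imax}{I_{\max}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\re}{\mathrm{Re}}
\allowdisplaybreaks

\title{Approximation and Hardness for\\ the General Inventory Staggering Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

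\begin{abstract}
The inventory staggering problem asks how to offset periodic replenishment policies so as to minimize their joint peak inventory. Alon and Segev recently gave approximation schemes for several structured classes of instances. For arbitrary instances, they asked whether the trivial ratio of $2$ can be improved, whether the problem is APX-hard, and how difficult it is to evaluate the peak of a given policy.

We answer these questions for both the discrete and the continuous formulation. Independent uniform shifts give a $\frac32$-approximation on every instance, and this bound is tight for them. A more involved randomized algorithm attains an expected ratio of $\frac32-c_0$, for an absolute constant $c_0>0$. It rests on a decomposition theorem, which also lets us find a nearly perfect staggering whenever one exists. On the negative side, the problem is APX-hard, and the peak of a given policy is NP-hard to approximate within any constant factor below $2$, which is best possible.
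\end{abstract}

\section{Introduction}

When several items share a warehouse and each is replenished periodically, the space they require depends on how their orders are offset in time. Choosing these offsets is the inventory staggering problem, whose study goes back to \citet{Homer66}. Its worst-case theory has so far concerned special cases: two time intervals, nested or pairwise coprime intervals, and short cycles. \citet{AS25} obtained approximation schemes for all of these. For arbitrary instances, the best known guarantee remained the factor $2$ that every feasible solution attains, and nothing excluded an approximation scheme.

This paper studies the problem with no assumption on the input. We first describe the model, and then state our results alongside the earlier work.

\subsection{Model formulation}

\paragraph{Items and policies.} An instance ${\cal I}$ has $n$ items. Item $i$ has a time interval $T_i$ and an ordering quantity $H_i$, both positive integers given in binary. We call $\alpha_i=1/T_i$ its \emph{frequency}. Given a shift $\tau_i$, the item is ordered at the points of $\tau_i+T_i\bbZ$, and is depleted at a constant rate between orders. With $\{x\}$ denoting the fractional part of $x$, the peak inventory level of a shift vector $\tau$ is
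\[ \Imax(\tau)~=~\max_{t\in\bbR}\sum_{i\in[n]}H_i\cdot\big(1-\{\alpha_i(t-\tau_i)\}\big)\ . \]
The maximum is attained at an ordering point, and $\tau_i$ matters only modulo $T_i$.

\paragraph{Objective.} The discrete formulation minimizes $\Imax(\tau)$ over $\bbZ^n$, and the continuous one over $\bbR^n$. Their optimal values satisfy $\optc\le\optd$. We write $\opt$ when a statement applies to either formulation, and $\opt({\cal I}_S)$ for the optimum on a subset $S$ of the items. Let $H(S)=\sum_{i\in S}H_i$ and $\HS=H([n])$. Averaging over time gives the average-space bounds \citep[Lem.~2.1]{AS25}
\begin{equation}\label{eq:avg}
\optc~\ge~\frac{\HS}{2}\qquad\text{and}\qquad \optd~\ge~\frac{\HS}{2}+\frac12\sum_{i\in[n]}\frac{H_i}{T_i}\ .
\end{equation}
Since $\Imax(\tau)\le\HS$, every shift vector is a $2$-approximation.

\subsection{Known results and main contributions}

\paragraph{Main result 1: A $\frac32$-approximation for all instances.} Ratios below $2$ were obtained for two time intervals, for nested intervals, and for pairwise coprime intervals by \citet{TeoOT98} and \citet{HumST05}. \citet{HR19,HR20} gave approximation schemes for constant cycle length. \citet[Thms.~1.3--1.6]{AS25} gave approximation schemes for polynomial cycle length, constantly many distinct intervals, nested instances, and continuous coprime instances. Their first open question is whether a ratio below $2$ is possible in general.

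Let $\tau^R$ be the vector whose coordinates are independent, with $\tau_i^R$ uniform on $\{0,\dots,T_i-1\}$ in the discrete formulation and on $[0,T_i)$ in the continuous one. Such vectors were known to be near-optimal when the cycle length is small relative to $\exp(\HS/\max_iH_i)$; see \citet{CH13} and \citet[Sec.~2.1]{AS25}. In Section~\ref{sec:random}, we determine their worst-case performance.

\begin{theorem}\label{thm:random}
In both formulations, $\E[\Imax(\tau^R)]\le\frac12(\HS+\opt)\le\frac32\cdot\opt$. In addition, $\Imax(\tau^R)\le\frac12(\HS+\opt)$ with probability at least $\frac12$. The constant $\frac32$ is best possible for $\tau^R$, even on nested instances.
\end{theorem}

\paragraph{Main result 2: Nearly perfect instances.} The ratio of $\tau^R$ can approach $\frac32$ only when the optimum is close to $\HS/2$. \citet[Thm.~1.2]{AS25} showed that this can happen for global reasons, even when no small group of items can be usefully staggered. In Sections~\ref{sec:cells} and~\ref{sec:proof}, we show that a nearly perfect staggering can nevertheless be found whenever one exists.

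\begin{theorem}\label{thm:perfect}
For every $\eps>0$, there are $\delta>0$ and a randomized polynomial-time algorithm with the following property in both formulations. If $\opt\le(\frac12+\delta)\HS$, then its output $\tau$ satisfies $\E[\Imax(\tau)]\le(\frac12+\eps)\HS$.
\end{theorem}

\paragraph{Main result 3: Improving on $\frac32$.} The same method shows that $\frac32$ is not the approximability threshold of the problem.

\begin{theorem}\label{thm:beyond}
There are an absolute constant $c_0>0$ and a randomized polynomial-time algorithm whose output $\tau$ satisfies $\E[\Imax(\tau)]\le(\frac32-c_0)\cdot\opt$ on every instance of either formulation.
\end{theorem}

\paragraph{Main result 4: APX-hardness.} The continuous formulation is strongly NP-hard \citep{GSS92}, and so is the discrete one \citep{HR19}. APX-hardness was left open by \citet{AS25}. In Section~\ref{subsec:apx}, we show that their approximation schemes cannot be extended to all instances.

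\begin{theorem}\label{thm:apx}
There is an absolute constant $c_1>0$ such that, in both formulations, it is NP-hard to approximate $\opt$ within factor $1+c_1$. Moreover, no polynomial-time algorithm outputs a $(1+c_1)$-approximate shift vector unless $\mathrm{P}=\mathrm{NP}$, and no randomized one attains this ratio in expectation unless $\mathrm{RP}=\mathrm{NP}$.
\end{theorem}

\paragraph{Main result 5: Tight hardness of peak evaluation.} \citet[Thm.~1.1]{AS25} proved that sampling random time points cannot efficiently estimate a peak within a factor below $2$, and asked about the complexity of this task. Related questions on sums of sawtooth functions, arising in real-time scheduling, were shown to be hard by \citet{ER09,ER10}. In Section~\ref{subsec:eval}, we show that the trivial estimate $\HS$ is optimal among all efficient methods.

\begin{theorem}\label{thm:eval}
For every $\eps\in(0,\frac14)$, given an instance and an integer shift vector $\tau$, it is NP-hard to distinguish between $\Imax(\tau)\ge(1-\eps)\HS$ and $\Imax(\tau)\le(\frac12+\eps)\HS$.
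\end{theorem}

Accordingly, none of our algorithms evaluates the peak of its own output.

\paragraph{Sources of our techniques.} We view staggering as a covering radius problem. The upper bound in Theorem~\ref{thm:random} adapts the observation of \citet{GMR05} that a random point is likely to be at least half the covering radius away from a lattice or a code. The decomposition theorem uses the random polynomial estimate of \citet{SZ54}, the Riesz product and convolution method of \citet{Drury70} and \citet{Rider75} from the theory of Sidon sets, and the shifting technique of \citet{Baker94}. It also invokes a theorem of \citet{BT15} on friable Fourier sums, and uses an approximation scheme of \citet{AS25} as a subroutine.

\section{Approximation via Random Shifts}\label{sec:random}

This section proves Theorem~\ref{thm:random}. We begin with a few facts that are used throughout the paper.

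\subsection{Auxiliary claims}

Let $u(x)=\frac12-\{x\}$, so that the inventory level of item $i$ is $H_i\cdot(\frac12+u(\alpha_i(t-\tau_i)))$. Since $\{x+y\}\le\{x\}+\{y\}$,
\begin{equation}\label{eq:delay}
u(x-y)~\le~u(x)+y\qquad\text{for all } x\in\bbR \text{ and } y\ge0\ .
\end{equation}
Thus, increasing each shift $\tau_i$ by $y_i\ge0$ raises the peak by at most $\sum_iH_iy_i/T_i$. In particular, rounding all shifts up to multiples of $1/N$ costs at most $\HS/N$, so we ignore the issue of sampling real numbers with finite precision. We also use the fact that the peak of a union of item sets is at most the sum of their peaks.

Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. By the Erd\H{o}s--Tur\'an inequality \citep[Ch.~1]{Mont94}, there is an absolute constant $C_0\ge1$ such that, for every real random variable $Z$ and every $L\in\bbN$,
\begin{equation}\label{eq:ET}
\big|\E[u(Z)]\big|~\le~C_0\cdot\left(\frac1L+\sum_{\ell\in[L]}\frac{|\E[e(\ell Z)]|}{\ell}\right)\ .
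\end{equation}
Indeed, $\E[\{Z\}]=\int_0^1\Pr[\{Z\}>y]\,dy$, so the left side is at most the discrepancy of $Z$ modulo $1$.

\subsection{Subadditivity of savings}

Define the \emph{saving} of $\tau$ as
\[ D(\tau)~=~\HS-\Imax(\tau)~=~\min_{t\in\bbR}\sum_{i\in[n]}H_i\cdot\{\alpha_i(t-\tau_i)\}\ . \]

\begin{lemma}\label{lem:subadd}
$D(\tau+\tau')\le D(\tau)+D(\tau')$ for all $\tau,\tau'\in\bbR^n$.
\end{lemma}
\begin{proof}
Let $t$ and $t'$ attain the minima defining $D(\tau)$ and $D(\tau')$. Evaluate the sum for $\tau+\tau'$ at $t+t'$, and apply $\{x+y\}\le\{x\}+\{y\}$ to each term.
\end{proof}

Let $\tau^*$ be optimal. Modulo the time intervals, $\tau^*-\tau^R$ has the same distribution as $\tau^R$, and $D(\tau^R)+D(\tau^*-\tau^R)\ge D(\tau^*)$. Hence $\E[D(\tau^R)]\ge D(\tau^*)/2$. Also, at least one of the two identically distributed terms is always at least $D(\tau^*)/2$, so each is with probability at least $\frac12$. Since $\HS-D(\tau^*)/2=\frac12(\HS+\opt)$ and $\HS\le2\cdot\opt$, the upper bounds in Theorem~\ref{thm:random} follow.

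\subsection{A tight example}

\paragraph{Construction.} Let $T_i=2^i$ and $H_i=1$ for every $i\in[n]$.

\paragraph{Analysis.} Take the integer shifts $\tau_i=2^{i-1}$. The identity $u(x-\frac12)=u(2x)-u(x)$ shows that the inventory level at time $t$ telescopes to $\frac n2+u(t)-u(t/2^n)$. Therefore, $\opt\le\frac n2+1$.

For $\tau^R$, let $t_0=0$, and choose $t_i\in\{t_{i-1},t_{i-1}+2^{i-1}\}$ so that $\{(t_i-\tau_i^R)/2^i\}<\frac12$. This fractional part equals $\frac12\{(t_{i-1}-\tau^R_i)/2^{i-1}\}$. Its expectation is at most $\frac14$, as $t_{i-1}$ is an integer independent of $\tau_i^R$. Later steps add multiples of $2^i$, and do not change it. The expected inventory level at time $t_n$ is thus at least $\frac{3n}4$. Letting $n\to\infty$ completes the proof of Theorem~\ref{thm:random}.

\section{Approximation via Cell Decomposition}\label{sec:cells}

In the tight example, long runs of consecutive items can be staggered almost perfectly on their own. We will show that, on nearly perfect instances, structure of this kind is the only obstacle to random shifts. This section states the result and derives Theorems~\ref{thm:perfect} and~\ref{thm:beyond} from it.

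\subsection{The Decomposition Theorem}

For real $X\ge1$, let $\beta\cdot[X]$ denote the set $\{\beta,2\beta,\dots,\lfloor X\rfloor\beta\}$.

\begin{theorem}\label{thm:decomp}
For every $\eps\in(0,1)$, there are $K\in\bbN$, $\delta\in(0,\frac\eps2]$, and a deterministic polynomial-time algorithm that partitions the items of any instance into \emph{cells} with the following properties.
\begin{enumerate}
\item\label{p:small} The frequencies in each cell $C$ belong to $\beta_C\cdot[K]$, for some rational $\beta_C>0$.
\item\label{p:rand} Suppose that $\optc\le(\frac12+\delta)\HS$. Let $V$ be a union of cells, each of which satisfies $\optc({\cal I}_C)\ge(\frac12+\eps)H(C)$. Then, under independent uniform real shifts, the expected peak of the items in $V$ is at most $\frac12H(V)+\eps\HS$.
\end{enumerate}
\end{theorem}

The proof appears in Section~\ref{sec:proof}.

\subsection{Algorithmic implications}

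\paragraph{Step 1: Solving the cells.} Compute the partition of Theorem~\ref{thm:decomp}. For constantly many distinct time intervals, the continuous formulation admits a deterministic polynomial-time $(1+\eps)$-approximation \citep[Thm.~1.4 and Sec.~5.1]{AS25}. By property~\ref{p:small}, we can apply it to each cell $C$. We can also evaluate the resulting peak exactly, since the inventory level of $C$ has period $1/\beta_C$, and each period contains at most $nK$ ordering points.

\paragraph{Step 2: Classifying the cells.} Call $C$ \emph{flat} when this peak is at most $(\frac12+3\eps)H(C)$. Let $W$ be the union of the flat cells, and let $V=[n]\setminus W$. Every cell in $V$ satisfies
\[ \optc({\cal I}_C)~\ge~\frac{1/2+3\eps}{1+\eps}\cdot H(C)~\ge~\left(\frac12+\eps\right)\cdot H(C)\ . \]

\paragraph{Step 3: The hybrid vector.} Let $\tau^{\mathrm{hyb}}$ use the computed shifts on $W$, and independent uniform real shifts on $V$.

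\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
When $\optc\le(\frac12+\delta)\HS$, property~\ref{p:rand} gives
\[ \E[\Imax(\tau^{\mathrm{hyb}})]~\le~\left(\tfrac12+3\eps\right)H(W)+\tfrac12H(V)+\eps\HS~\le~\left(\tfrac12+4\eps\right)\HS\ . \]
In the discrete formulation, the hypothesis implies the same bound on $\optc$. By~\eqref{eq:avg}, it also implies $\sum_iH_i/T_i\le2\delta\HS$. Rounding all shifts up to integers therefore adds at most $2\delta\HS\le\eps\HS$. It remains to replace $\eps$ by $\eps/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Fix $\eps=0.01$ and the corresponding $\delta\le0.005$. In the continuous formulation, we output $\tau^{\mathrm{hyb}}$ when $H(V)\le\HS/3$, and $\tau^R$ otherwise. There are three cases.
\begin{itemize}
\item \emph{$H(V)\le\HS/3$}: The peak is at most $0.53H(W)+H(V)\le0.69\HS$.
\item \emph{$H(V)>\HS/3$ and $\opt\le(\frac12+\delta)\HS$}: We have $\optc({\cal I}_W)\le0.53H(W)$. Applying Theorem~\ref{thm:random} to $W$ and property~\ref{p:rand} to $V$,
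\[ \E[\Imax(\tau^R)]~\le~0.765H(W)+0.5H(V)+0.01\HS~\le~0.69\HS\ . \]
\item \emph{$H(V)>\HS/3$ and $\opt>(\frac12+\delta)\HS$}: By Theorem~\ref{thm:random}, the expected ratio is at most $\frac12+\frac1{1+2\delta}=\frac32-c_0$, where $c_0=\frac{2\delta}{1+2\delta}\le0.01$.
\end{itemize}
In the first two cases, the expected ratio is at most $1.38$, by~\eqref{eq:avg}.

In the discrete formulation, if $\sum_iH_i/T_i>2\delta\HS$, we output uniform integer shifts. Here $\opt>(\frac12+\delta)\HS$ by~\eqref{eq:avg}, so the bound of the third case applies. Otherwise, we run the continuous algorithm and round its shifts up. In the first two cases, this adds at most $0.01\HS$, for an expected ratio of at most $1.4$. In the third case, the rounded shifts are uniform integers modulo $T_i$, and Theorem~\ref{thm:random} applies again.
\end{proof}

\section{Proof of the Decomposition Theorem}\label{sec:proof}

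Under random shifts, an item can contribute more than its average to the peak only if its phase at the peak time is biased. We call such items steerable. Section~\ref{subsec:steer} shows that their frequencies are sparse. Section~\ref{subsec:fourier} shows that a nearly perfect policy has tiny Fourier coefficients at all fixed rational multiples of these frequencies. Sections~\ref{subsec:boxes} and~\ref{subsec:decouple} deduce that the cells containing steerable items are, on average, nearly perfect on their own. Since no cell in $V$ is nearly perfect, steerable items must have little weight.

\paragraph{Conventions.} We scale the ordering quantities so that $\HS=1$. The constants are chosen in the order $\eps$, then $L$ and $\kappa$, then $P$, and finally $\delta$. None of them depends on the instance. The cells, defined in Section~\ref{subsec:boxes}, depend only on $P$ and on the instance. We fix a set $V$ as in property~\ref{p:rand}, and an optimal real shift vector $\tau^*$, so that
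\begin{equation}\label{eq:f}
f(t)~:=~\sum_{i\in[n]}H_i\cdot u(\alpha_i(t-\tau_i^*))~\le~\delta\qquad\text{for all }t\in\bbR\ .
\end{equation}

\subsection{Steerable items}\label{subsec:steer}

Let $(\theta_j)_{j\in V}$ be independent and uniform on $[0,1)$. Give item $j\in V$ the shift $\theta_jT_j$, and let $t(\theta)$ be the first nonnegative time at which the items of $V$ attain their peak. Put
\[ Z_j=\alpha_jt(\theta)-\theta_j\qquad\text{and}\qquad b_j(\ell)=\E[e(\ell Z_j)]\ . \]
The expected peak of $V$ equals $\frac12H(V)+\sum_{j\in V}H_j\cdot\E[u(Z_j)]$.

Set $L=\lceil4C_0/\eps\rceil$ and $\kappa=\eps/(4C_0L)$. Let $\Gamma_\ell=\{j\in V:|b_j(\ell)|\ge\kappa\}$, and call the items of $\Gamma=\bigcup_{\ell\in[L]}\Gamma_\ell$ \emph{steerable}. By~\eqref{eq:ET}, we have $\E[u(Z_j)]\le\eps/2$ for $j\in V\setminus\Gamma$. Since $u\le\frac12$, property~\ref{p:rand} will follow once we prove that
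\begin{equation}\label{eq:goal}
H(\Gamma)~\le~\eps\ .
\end{equation}

\begin{lemma}\label{lem:sparse}
There is a constant $A=A(\eps)$ such that $|\{j\in\Gamma:\alpha_j\in\beta\cdot[X]\}|\le A\ln(2X)$, for all $\beta>0$ and $X\ge1$.
\end{lemma}
\begin{proof}
Fix $\ell\in[L]$, and let $J$ be the set of items $j\in\Gamma_\ell$ with $\alpha_j=a_j\beta$ for an integer $a_j\le X$. Choose complex numbers $w_j$ of modulus $1$ with $w_jb_j(\ell)\ge\kappa$, and define
\[ Y(x)~=~\re\sum_{j\in J}w_j\cdot e(a_jx-\ell\theta_j)\ . \]
Taking $x=\ell\beta t(\theta)$ shows that $\E[\max_xY(x)]\ge\kappa|J|$. Rounding $x$ to a multiple of $1/N$, where $N=\lceil4\pi X/\kappa\rceil$, changes each term by at most $\kappa/2$. For fixed $x$, the terms are independent, have mean zero, and lie in $[-1,1]$. The standard sub-Gaussian maximal inequality therefore gives
\[ \frac{\kappa|J|}2~\le~\E\Big[\max_{k\in[N]}Y(k/N)\Big]~\le~\sqrt{2|J|\ln N}\ . \]
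Thus $|J|\le8\kappa^{-2}\ln N$. Summing over $\ell\in[L]$ proves the claim.
\end{proof}

\subsection{Fourier coefficients of a nearly perfect policy}\label{subsec:fourier}

The Fourier series of $u$ is $\sum_{k\ge1}\frac{\sin(2\pi kx)}{\pi k}$, with coefficients $\hat u(k)=\frac1{2\pi\sqrt{-1}\,k}$ for $k\ne0$. The coefficient of $f$ at a rational frequency $\omega>0$ is
\[ \hat f(\omega)~=~\sum_{i\,:\,\omega/\alpha_i\in\bbN}H_i\cdot\hat u(\omega/\alpha_i)\cdot e(-\omega\tau_i^*)\ . \]
For $\eta\in(0,1)$, define the continuous function $u^\eta(x)=\frac1\eta\int_0^\eta u(x-y)\,dy$, which has mean zero. By~\eqref{eq:delay},
\begin{equation}\label{eq:sandwich}
u(x-\eta)-\eta~\le~u^\eta(x)~\le~u(x)+\eta\ .
\end{equation}
Its $k$-th coefficient is $\hat u(k)\cdot\frac1\eta\int_0^\eta e(-ky)\,dy$. Hence, for $k\ge1$,
\begin{equation}\label{eq:coef}
|\widehat{u^\eta}(k)|\le\frac1{2\pi k}\cdot\min\Big\{1,\frac1{k\eta}\Big\}\qquad\text{and}\qquad|\widehat{u^\eta}(k)-\hat u(k)|\le\min\Big\{\frac1k,\eta\Big\}\le\sqrt{\frac\eta k}\ .
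\end{equation}

\begin{lemma}\label{lem:fourier}
There is a constant $A'=A'(\eps)$ such that, when $\delta\le\frac14$, every rational $q>0$ satisfies
\[ \sum_{j\in\Gamma}|\hat f(q\alpha_j)|~\le~A'\sqrt\delta\,\ln(1/\delta)\ . \]
\end{lemma}
\begin{proof}
It suffices to bound the sum over $J=\Gamma_\ell$, for a fixed $\ell\in[L]$. Write $\gamma_j=q\alpha_j$. Let $g$ be defined like $f$, with $u^\delta$ in place of $u$. Then $g\le2\delta$, by~\eqref{eq:f} and~\eqref{eq:sandwich}. By~\eqref{eq:coef},
\begin{equation}\label{eq:g}
g(t)=2\,\re\sum_{\omega>0}\hat g(\omega)e(\omega t)\ ,\qquad\text{where}\qquad\sum_{\omega>0}|\hat g(\omega)|\le\frac{3+\ln(1/\delta)}{2\pi}\le\ln(1/\delta)\ .
\end{equation}
We construct a random time at which the expectation of $g$ detects the coefficients $\hat g(\gamma_j)$.

\smallskip\noindent\emph{A time correlated with random phases.} Let $\Lambda$ be a positive integer for which all $\Lambda\alpha_i$ and $\Lambda\gamma_j$ are integers. Let $U$ be uniform on $[0,\Lambda)$, independent of $\theta$, and put
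\[ S=\frac\ell q\cdot t(\theta)+U\qquad\text{and}\qquad\phi_j=\ell\theta_j+\gamma_jU\pmod 1\quad\text{for } j\in J\ . \]
Then $\phi$ is uniform on $(\bbR/\bbZ)^J$, and $\E[e(\gamma_jS-\phi_j)]=b_j(\ell)$. For a positive multiple $\omega$ of $1/\Lambda$, let $F_\omega(\phi)=\E[e(\omega S)\mid\phi]$. Its Fourier coefficients are $\hat F_\omega(a)=\E[e(\omega S-a\cdot\phi)]$, for $a\in\bbZ^J$. Averaging over $U$ shows that $\hat F_\omega(a)=0$ unless $a\cdot\gamma=\omega$. Also, $\sum_a|\hat F_\omega(a)|^2\le1$, as $|F_\omega|\le1$.

\smallskip\noindent\emph{Coupling two copies.} Let $r=\sqrt\delta\le\frac12$, and choose $\psi_j$ so that $\hat g(\gamma_j)e(\psi_j)=|\hat g(\gamma_j)|$. Draw $\nu\in(\bbR/\bbZ)^J$ with density $\prod_{j\in J}(1+2r\cos(2\pi(\nu_j-\psi_j)))$. Then $\E[e(a\cdot\nu)]$ equals $r^{\|a\|_1}e(a\cdot\psi)$ for $a\in\{0,\pm1\}^J$, and vanishes otherwise.

Draw $\phi'$ uniformly and independently of $\nu$. Given $(\phi',\nu)$, draw $S_1$ and $S_2$ independently, from the conditional laws of $S$ given $\phi=\phi'+\nu$ and given $\phi=\phi'$, respectively. By Parseval's identity,
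\begin{equation}\label{eq:riesz}
\E[e(\omega(S_1-S_2))]~=~\sum_a|\hat F_\omega(a)|^2\cdot\E[e(a\cdot\nu)]~=~r\sum_{j\in J:\,\gamma_j=\omega}|b_j(\ell)|^2e(\psi_j)+\rho_\omega\ ,
\end{equation}
where $|\rho_\omega|\le r^2$. Here, the terms with $\|a\|_1\ge2$ make up $\rho_\omega$. Since $\omega$ and all $\gamma_j$ are positive, the only other vectors with $a\cdot\gamma=\omega$ are the positive unit vectors of the items with $\gamma_j=\omega$.

Combining~\eqref{eq:g} and~\eqref{eq:riesz},
\[ 2\delta~\ge~\E[g(S_1-S_2)]~\ge~2r\kappa^2\sum_{j\in J}|\hat g(\gamma_j)|-2r^2\ln(1/\delta)\ , \]
so $\sum_{j\in J}|\hat g(\gamma_j)|\le\kappa^{-2}\sqrt\delta\,(1+\ln(1/\delta))$.

\smallskip\noindent\emph{Returning to $f$.} By~\eqref{eq:coef},
\[ \sum_{j\in J}|\hat f(\gamma_j)-\hat g(\gamma_j)|~\le~\sum_{i\in[n]}H_i\sum_{k\ge1}\sqrt{\frac\delta k}\cdot\big|\{j\in J:\alpha_j=k\alpha_i/q\}\big|~=~O(A\sqrt\delta)\ . \]
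For the last step, Lemma~\ref{lem:sparse} with $\beta=\alpha_i/q$ shows that the range $2^h\le k<2^{h+1}$ contributes at most $\sqrt\delta\cdot2^{-h/2}A\ln(2^{h+2})$ to the inner sum.
\end{proof}

\subsection{Boxes and cells}\label{subsec:boxes}

Let $P$ be a large integer, and set $R=\lceil\ln^3P\rceil$ and $Q=\prod_{p\le P}p^R$, where $p$ always denotes a prime. By Chebyshev's bound, $Q\le4^{PR}$. A positive integer is \emph{smooth} if it has no prime factor above $P$, and \emph{rough} if it has no prime factor at most $P$. Every positive integer is uniquely a product $ms$, with $m$ rough and $s$ smooth. In what follows, $o(1)$ denotes a quantity bounded by a function of $\eps$ and $P$ that tends to zero as $P\to\infty$.

\paragraph{Construction.} Given offsets $\xi_p\in\{0,\dots,R-1\}$ for $p\le P$, we partition the positive rationals into \emph{boxes}. Writing $\ord_p$ for the $p$-adic valuation, two rationals lie in the same box when they have the same value of $\ord_p(\cdot)$ for every $p>P$, and the same value of $\lfloor(\ord_p(\cdot)+\xi_p)/R\rfloor$ for every $p\le P$. Let $B(\gamma)$ be the box of $\gamma$. A cell is the set of items whose frequencies lie in one box.

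Each box is contained in $\beta\cdot[Q]$, where $\beta$ is its least element. So property~\ref{p:small} holds with $K=Q$. We also have
\begin{equation}\label{eq:box}
B(\gamma)~\subseteq~(\gamma/Q)\cdot[Q^2]\ .
\end{equation}

\paragraph{Choosing the offsets.} Define the leakage of item $i$ as
\[ \lambda_i~=~\sum_{s\text{ smooth}:\ s\alpha_i\notin B(\alpha_i)}\frac1s\ . \]
For independent uniform offsets, $\Pr[s\alpha_i\notin B(\alpha_i)]\le\sum_p\ord_p(s)/R$. By Mertens' estimates,
\[ \E[\lambda_i]~\le~\frac1R\cdot\prod_{p\le P}\Big(1-\frac1p\Big)^{-1}\cdot\sum_{p\le P}\frac1{p-1}~=~O\left(\frac{\ln P\cdot\ln\ln P}{R}\right)~=~o(1)\ . \]
The algorithm tries all offsets, of which there are constantly many, and keeps those minimizing $\lambda=\sum_iH_i\lambda_i$. Thus $\lambda=o(1)$. Each $\lambda_i$ equals $\prod_{p\le P}(1-1/p)^{-1}$ minus a finite sum, and forming the cells only requires dividing the $T_i$ by primes up to $P$. The running time is therefore polynomial.

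\paragraph{Active boxes.} Call a box \emph{active} if it contains the frequency of a steerable item, and let ${\cal A}$ be the set of active boxes. The next claim shows that rough multiples of any frequency rarely land in them.

\begin{lemma}\label{lem:rough}
There is $\sigma=o(1)$ such that, for every rational $\gamma>0$,
\[ \sum_{m>1\text{ rough}:\ B(m\gamma)\in{\cal A}}\frac1m~\le~\sigma\ . \]
\end{lemma}
\begin{proof}
Let $Y_0=P\ln^5P$, which is below $P^2$ for large $P$. Every rough $m\in(1,Y_0]$ is a prime above $P$. By Mertens' theorem, these values contribute at most $\ln\ln Y_0-\ln\ln P+o(1)=o(1)$.

Distinct rough numbers $m$ give distinct boxes $B(m\gamma)$. For $m\le Y$, these boxes lie in $(\gamma/Q)\cdot[Q^2Y]$, by~\eqref{eq:box}. By Lemma~\ref{lem:sparse}, at most $A\ln(2Q^2Y)\le A\cdot(3PR+\ln(2Y))$ of them are active. Hence, the values $m>Y_0$ contribute at most
\[ \sum_{h\ge0}\frac{A\cdot(3PR+\ln(2^{h+2}Y_0))}{2^hY_0}~=~O\left(\frac A{\ln^2P}\right)~=~o(1)\ . \qedhere \]
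\end{proof}

\subsection{Decoupling the cells}\label{subsec:decouple}

\paragraph{Friable sums.} For a $1$-periodic function $F$ of bounded variation, let $F_P$ be the part of its Fourier series consisting of the constant term and of all frequencies $k$ with $|k|$ smooth. This series converges absolutely. For example,
\[ u_P(x)~=~\sum_{s\text{ smooth}}\frac{\sin(2\pi sx)}{\pi s}\ . \]
Unlike ordinary partial sums, these sums have no Gibbs phenomenon. The following result is due to \citet{BT15}, extending \citet[Sec.~5]{BT04}.

\begin{theorem}[de la Bret\`eche and Tenenbaum]\label{thm:BT}
Let $F$ be a $1$-periodic function of bounded variation, with $F(x)=\frac12(F(x^+)+F(x^-))$ for all $x$. Then $\limsup_{P\to\infty}\|F_P\|_\infty\le\|F\|_\infty$.
\end{theorem}

\begin{lemma}\label{lem:friable}
For every $\eta\in(0,1)$ and all sufficiently large $P$, we have $\|u_P\|_\infty\le1$, and $u(x-\eta)\le u_P(x)+4\eta$ for all $x$.
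\end{lemma}
\begin{proof}
Let $u^*$ agree with $u$, except that it vanishes at the integers. The first claim is Theorem~\ref{thm:BT} for $u^*$. For the second, \eqref{eq:sandwich} and the continuity of $u^\eta$ show that $F=u^*-u^\eta+\eta-1$ takes values in $[-1,1]$. Hence $F_P\ge-1-\eta$ for large $P$, that is, $u_P\ge(u^\eta)_P-2\eta$. By~\eqref{eq:coef}, the Fourier series of $u^\eta$ converges absolutely, so $(u^\eta)_P\ge u^\eta-\eta$ for large $P$. Now apply the first inequality in~\eqref{eq:sandwich}.
\end{proof}

\paragraph{Two functions for each box.} For a box $B$, define
\[ f_B(t)=2\,\re\sum_{\omega\in B}\hat f(\omega)e(\omega t)\qquad\text{and}\qquad h_B(t)=\sum_{i\,:\,\alpha_i\in B}H_i\cdot u_P(\alpha_i(t-\tau_i^*))\ . \]
The first is controlled by Lemma~\ref{lem:fourier}, but may involve items of other cells. The second involves only the cell of $B$. We show that they are close on active boxes.

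\begin{lemma}\label{lem:decouple}
For large $P$, we have $\sum_{B\in{\cal A}}\|f_B-h_B\|_\infty\le(1+\sigma)\lambda+\sigma=o(1)$.
\end{lemma}
\begin{proof}
By the triangle inequality, it suffices to show that item $i$ contributes at most $H_i\cdot((1+\sigma)\lambda_i+\sigma)$. We omit the factor $H_i$, and write $x=\alpha_i(t-\tau_i^*)$. For each rough $m$ and smooth $s$, this item adds the term $\frac{\sin(2\pi msx)}{\pi ms}$ to the function $f_B$ of the box $B=B(ms\alpha_i)$.

Move each such term to the box $B(m\alpha_i)$. Multiplication by $m$ does not affect valuations at primes up to $P$, so a term actually moves only when $s\alpha_i\notin B(\alpha_i)$. Apply Lemma~\ref{lem:rough} with $\gamma=s\alpha_i$ for the boxes being left, and with $\gamma=\alpha_i$ for the boxes being entered, counting $m=1$ separately. The sum over active boxes of the sup-norms of these changes is at most
\[ \sum_{s\text{ smooth}:\ s\alpha_i\notin B(\alpha_i)}\frac{2(1+\sigma)}{\pi s}~\le~(1+\sigma)\lambda_i\ . \]
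After the move, the terms in $B(m\alpha_i)$ sum to $u_P(mx)/m$. For $m=1$, this is exactly the contribution of item $i$ to $h_{B(\alpha_i)}$. For $m>1$, its sup-norm is at most $1/m$, by Lemma~\ref{lem:friable}. By Lemma~\ref{lem:rough}, these bounds sum to at most $\sigma$ over the active boxes.
\end{proof}

\paragraph{Concluding the proof.} Let $\eta=\eps/8$. Fix $P$ so large that the preceding lemmas apply and the bound in Lemma~\ref{lem:decouple} is at most $\eps^2/4$. Every active box contains $\alpha_j$ for some $j\in\Gamma$. Hence, by~\eqref{eq:box} and Lemma~\ref{lem:fourier},
\[ \sum_{B\in{\cal A}}\|f_B\|_\infty~\le~2\sum_{a\in[Q^2]}\sum_{j\in\Gamma}|\hat f(a\alpha_j/Q)|~\le~2Q^2A'\sqrt\delta\,\ln(1/\delta)\ . \]
Fix $\delta\le\min\{\frac14,\frac\eps2\}$ so small that this is also at most $\eps^2/4$. Then $\sum_{B\in{\cal A}}\|h_B\|_\infty\le\eps^2/2$.

Let $C$ be the cell of an active box $B$. It meets $\Gamma\subseteq V$, so it is one of the cells comprising $V$. Giving its items the shifts $\tau_i^*+\eta T_i$ and applying Lemma~\ref{lem:friable}, we get
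\[ \left(\tfrac12+\eps\right)H(C)~\le~\optc({\cal I}_C)~\le~\left(\tfrac12+4\eta\right)H(C)+\|h_B\|_\infty\ . \]
Thus $H(C)\le\frac2\eps\|h_B\|_\infty$. These cells cover $\Gamma$, so summing over $B\in{\cal A}$ gives $H(\Gamma)\le\eps$. This is~\eqref{eq:goal}, and Theorem~\ref{thm:decomp} follows.

\section{Impossibility Results}\label{sec:hard}

This section proves Theorems~\ref{thm:apx} and~\ref{thm:eval}. Both reductions encode many independent phases in a single time variable, by means of the following standard fact.

\begin{lemma}\label{lem:lac}
For every integer $M\ge2$ and all reals $\phi_1,\dots,\phi_r$, there exists $x\in\bbR$ such that $M^jx-\phi_j\in[0,2/M]+\bbZ$ for every $j\in[r]$.
\end{lemma}
\begin{proof}
Suppose that the first $j\ge0$ conditions hold on a closed interval of length $2M^{-j-1}$. On this interval, $M^{j+1}x$ sweeps a range of length $2$, which contains an integer translate of $\phi_{j+1}+[0,2/M]$. This gives a subinterval of length $2M^{-j-2}$ on which the first $j+1$ conditions hold.
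\end{proof}

\subsection{APX-hardness}\label{subsec:apx}

\paragraph{From vectors to time intervals.} Suppose that each item $i\in[n]$ has an ordering quantity $H_i$ and a vector $v_i\in\bbZ^d$ with entries in $[-2,2]$. Suppose also that the last $2d$ vectors are $\mathbf e_1,\dots,\mathbf e_d,-\mathbf e_1,\dots,-\mathbf e_d$, in this order, where $\mathbf e_k$ is the $k$-th unit vector. For $y\in\bbR^d$, let
\[ \cost(y)~=~\min\left\{\sum_{i\in[n]}H_is_i~:~s\in\bbR^n_+,\ \sum_{i\in[n]}s_iv_i\equiv y\pmod{\bbZ^d}\right\}\ . \]

\begin{lemma}\label{lem:realize}
We can compute in polynomial time integer time intervals $T_i$ such that, with $y(\tau)=-\sum_i(\tau_i/T_i)\,v_i$, every $\tau\in\bbR^n$ satisfies
\[ \cost(y(\tau))~\le~D(\tau)~\le~\cost(y(\tau))+1\ . \]
Moreover, every point of $\frac13\bbZ^d$ is congruent to $y(\tau)$ modulo $\bbZ^d$, for some integer vector $\tau$.
\end{lemma}
\begin{proof}
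Let $r=n-d$ and $M=10n\HS$. Set $a_j=M^j$ for $j\in[r]$, and $a_{r+k}=\sum_{j\in[r]}a_jv_{j,k}$ for $k\in[d]$. The leading term of the latter sum is $M^{r-d+k}$, with coefficient $1$, so all $a_i$ are positive integers. By construction, $\sum_ia_iv_i=0$. Let $\Pi=3\prod_ia_i$ and $T_i=\Pi/a_i$; these numbers have polynomially many bits. Writing $\theta_i=\tau_i/T_i$ and $t=\Pi x$,
\[ D(\tau)~=~\min_{x\in\bbR}\sum_{i\in[n]}H_i\cdot\{a_ix-\theta_i\}\ . \]
For any $x$, the numbers $s_i=\{a_ix-\theta_i\}$ satisfy $\sum_is_iv_i\equiv y(\tau)$, which proves the lower bound.

For the upper bound, let $s$ attain $\cost(y(\tau))$. By Lemma~\ref{lem:lac}, there is $x$ with $a_jx-\theta_j\equiv s_j+\zeta_j\pmod 1$ for all $j\in[r]$, where
\[ \zeta_j\in\left[0,\tfrac2M\right]\ \text{ for }j\le r-d\ ,\qquad\qquad\zeta_j\in\left[\tfrac{4n}M,\tfrac{4n+2}M\right]\ \text{ for }r-d<j\le r\ . \]
The $k$-th coordinate of $\sum_i(s_i+\theta_i)v_i\equiv0$ then gives $a_{r+k}x-\theta_{r+k}\equiv s_{r+k}+\zeta_{r+k}\pmod1$, where $\zeta_{r+k}=\sum_{j\in[r]}\zeta_jv_{j,k}\in[0,\frac{10n}M]$. Hence $\{a_ix-\theta_i\}\le s_i+\frac{10n}M$ for every item $i$, and the upper bound follows.

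Finally, given $y\in\frac13\bbZ^d$, take $\tau_{r+k}=\{y_k\}\,T_{r+k}$, and set all other shifts to zero.
\end{proof}

\paragraph{Construction.} We reduce from 3SAT-5, where each clause has three distinct variables and each variable occurs in exactly five clauses. By \citet{Feige98}, for some absolute constant $\eps_0>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least an $\eps_0$-fraction of the clauses. Consider a formula with $N$ variables, taking values in $\{\pm1\}$, and $5N/3$ clauses. We may assume that $N$ is large.

Give each variable its own copy of the plane $E=\{z\in\bbR^3:z_1+z_2+z_3=0\}$, with the lattice ${\cal L}=E\cap\bbZ^3$. Let $g_k=(1,1,1)-3\mathbf e_k$ for $k\in[3]$. The items have the following vectors in ${\cal L}^N$.
\begin{itemize}
\item \emph{Variable items}: For each variable, there are six items of quantity $1$. Their vectors are $\mathbf e_k-\mathbf e_{k'}$, for $k\ne k'$, in the plane of this variable, and zero elsewhere.
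\item \emph{Clause items}: Consider a clause that is violated when its three variables take the values $\sigma_1,\sigma_2,\sigma_3$. For each $(k_1,k_2,k_3)\in[3]^3$, there is an item of quantity $5$. Its vector is $(\sigma_1g_{k_1},\sigma_2g_{k_2},\sigma_3g_{k_3})$ in the planes of these variables, and zero elsewhere.
\end{itemize}
Thus $\HS=231N$. Dropping the third coordinate of each plane identifies ${\cal L}^N$ with $\bbZ^{2N}$, and the variable items then include all unit vectors and their negatives. We obtain the time intervals from Lemma~\ref{lem:realize}. Note that every $z\in E$ is a nonnegative combination of the vectors $\mathbf e_k-\mathbf e_{k'}$ whose coefficients sum to $\|z\|_1/2=\|z\|_\infty$.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $\optc\le\optd\le\HS-\frac{2N}3$.
\end{lemma}
\begin{proof}
Let $x\in\{\pm1\}^N$ be a satisfying assignment, and define $y\in E^N$ by $y_w=x_wg_1/3$ for each variable $w$. Consider the function
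\[ \Phi(z)~=~\sum_{w\in[N]}\max_{k\in[3]}(-x_wz_{w,k})\ , \]
which is subadditive and positively homogeneous. We claim that $\Phi(v_i)\le H_i$ for every item. A variable item has $\Phi(v_i)=1$. For a clause item, each of its three planes contributes $2$ when the corresponding literal is false, and $1$ when it is true. The total is at most $5$.

If $z\equiv y\pmod{{\cal L}^N}$, then the coordinates of $x_wz_w$ lie in $\frac13+\bbZ$ and sum to zero. One of them is therefore at most $-\frac23$, so $\Phi(z)\ge\frac{2N}3$. Every feasible $s$ thus satisfies $\sum_iH_is_i\ge\Phi(\sum_is_iv_i)\ge\frac{2N}3$. By Lemma~\ref{lem:realize}, some integer vector $\tau$ has $D(\tau)\ge\cost(y)\ge\frac{2N}3$.
\end{proof}

\begin{lemma}\label{lem:no}
Every $\tau\in\bbR^n$ determines an assignment such that, if it violates $b$ clauses, then $D(\tau)\le\frac{2N}3-\frac b{78}+1$. For rational $\tau$, this assignment is computable in polynomial time.
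\end{lemma}
\begin{proof}
Let $y=y(\tau)$. The fractional parts of the coordinates of $y_w$ sum to $0$, $1$, or $2$. Set $x_w=-1$ in the last case, and $x_w=1$ otherwise. In all cases, $x_wy_w\equiv\mu\pmod{\bbZ^3}$ for some $\mu\in\bbR^3_+$ whose coordinates sum to $1$. Let $k_w$ index a largest coordinate of $\mu$, and put $z_w=x_w(\mu-\mathbf e_{k_w})$, so that $z_w\equiv y_w\pmod{\cal L}$.

The other two coordinates, $\mu'$ and $\mu''$, satisfy $\mu'+\mu''\le\frac23$ and $\mu',\mu''\le\frac12$. Therefore, $\|z_w\|_\infty\le\frac23$, and
\[ \left\|z_w-\tfrac16x_wg_{k_w}\right\|_\infty~=~\max\left\{\left|\tfrac13-\mu'-\mu''\right|,\left|\mu'-\tfrac16\right|,\left|\mu''-\tfrac16\right|\right\}~\le~\tfrac13\ . \]
Each clause shares variables with at most $12$ others, so there are at least $b/13$ variable-disjoint clauses violated by $x$. For each of them, use the clause item indexed by its three values $k_w$ with coefficient $\frac16$, and represent the remainder by variable items. The three planes together then cost at most $\frac56+3\cdot\frac13=3\cdot\frac23-\frac16$. Every other plane costs at most $\frac23$. Hence $\cost(y)\le\frac{2N}3-\frac b{78}$, and Lemma~\ref{lem:realize} completes the proof.
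\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Let $c_1=\eps_0/10^5$, and suppose that $\Imax(\tau)\le(1+2c_1)(\HS-\frac{2N}3)$. Then $D(\tau)\ge\frac{2N}3-462c_1N$. By Lemma~\ref{lem:no}, the assignment determined by $\tau$ violates at most $78\cdot(462c_1N+1)<\eps_0\cdot\frac{5N}3$ clauses.

For the unsatisfiable formulas of the gap problem, no such $\tau$ exists. Together with Lemma~\ref{lem:yes}, this proves that $\opt$ is hard to approximate. For satisfiable formulas, a $(1+c_1)$-approximation algorithm produces such a $\tau$, and we can compute and check its assignment. By Markov's inequality, an algorithm with expected ratio $1+c_1$ does so with probability at least $\frac12$.
\end{proof}

\subsection{Hardness of peak evaluation}\label{subsec:eval}

We now prove Theorem~\ref{thm:eval}. Fix a large prime $p$, and consider a system of equations $h_1z_{w_1}+h_2z_{w_2}+h_3z_{w_3}\equiv b\pmod p$, with $h_1,h_2,h_3,b\in\{0,\dots,p-1\}$ and variables indexed by $w\in[N]$. By \citet{Hastad01}, it is NP-hard to distinguish systems in which a $(1-\frac1p)$-fraction of the equations can be satisfied from those in which at most a $\frac2p$-fraction can.

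\paragraph{Construction.} Let $M=12p^5$. For each equation, each $r\in[p]$, and each $(m_1,m_2,m_3)\in[p^3]^3$, create an item $i$ with
\[ H_i=1\ ,\qquad a_i=\sum_{k\in[3]}(rh_k+pm_k)\cdot M^{w_k}\ ,\qquad T_i=\frac\Pi{a_i}\ ,\qquad\tau_i=\frac{rb}p\cdot T_i\ , \]
where $\Pi=p\prod_ia_i$. All $T_i$ and $\tau_i$ are integers with polynomially many bits. At time $t=\Pi x$, writing $x_w=M^wx$, the inventory level of this item is $1-\{Z_i\}$, where
\[ Z_i~=~\sum_{k\in[3]}(rh_k+pm_k)\cdot x_{w_k}-\frac{rb}p\ . \]

\paragraph{Nearly satisfiable systems.} Suppose that $z$ satisfies a $(1-\frac1p)$-fraction of the equations. By Lemma~\ref{lem:lac}, we can choose $x$ with $x_w-z_w/p\in[0,2/M]+\bbZ$ for all $w$. Since $0<rh_k+pm_k\le2p^4$, every item of a satisfied equation has $\{Z_i\}\le12p^4/M=1/p$. Hence $\Imax(\tau)\ge(1-\frac1p)^2\HS$.

\paragraph{Highly unsatisfiable systems.} Suppose that no assignment satisfies more than a $\frac2p$-fraction of the equations. Fix $x\in\bbR$ and $\ell\in[p-1]$, and write $p\ell x_w=z_w+\zeta_w$, with $z_w\in\bbZ$ and $|\zeta_w|\le\frac12$. The average of $e(\ell Z_i)$ over the items of one equation equals
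\[ \prod_{k\in[3]}\left(\frac1{p^3}\sum_{m\in[p^3]}e(m\zeta_{w_k})\right)\cdot\frac1p\sum_{r\in[p]}e\left(\frac{r\Delta}p\right)\ ,\qquad\text{where}\quad\Delta=\sum_{k\in[3]}h_k(z_{w_k}+\zeta_{w_k})-\ell b\ . \]
Suppose that the assignment $\ell^{-1}z\bmod p$ violates this equation. If $|\zeta_{w_k}|\ge p^{-2}$ for some $k$, then the $k$-th geometric sum bounds the modulus of the average by $\frac1{2p}$. Otherwise, $\Delta$ is within $3/p$ of an integer not divisible by $p$. The last factor vanishes at that integer, so its modulus is at most $6\pi/p$.

Averaging over all equations, a uniformly random item $i$ satisfies $|\E[e(\ell Z_i)]|\le(2+6\pi)/p$ for every $\ell\in[p-1]$. By~\eqref{eq:ET} with $L=p-1$, the inventory level at time $\Pi x$ is at most $(\frac12+O(\frac{\ln p}p))\HS$. This holds for every $x$, so choosing $p$ large in terms of $\eps$ proves Theorem~\ref{thm:eval}.

\section{Concluding Remarks}

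\paragraph{The exact threshold?} Unless $\mathrm{RP}=\mathrm{NP}$, the best expected ratio attainable in polynomial time lies strictly between $1$ and $\frac32$. We have not determined it. Our constants $c_0$ and $c_1$ are very small, and we have not computed $c_0$, so $\frac32$ is the best explicit ratio proved here. The main loss in $c_0$ comes from summing Lemma~\ref{lem:fourier} over all $Q^2$ multipliers. An argument that treats a whole box at once might give a substantially better constant.

\paragraph{Deterministic algorithms?} Our algorithms are randomized, and Theorem~\ref{thm:eval} rules out the obvious approach of generating candidates and comparing their peaks. We do not know whether a ratio below $2$ can be attained deterministically.

\paragraph{Small time intervals?} Both reductions in Section~\ref{sec:hard} use exponentially large time intervals. They leave open the existence of an approximation scheme when every $T_i$ is polynomial in $n$, even though the cycle length may then be exponential.

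\end{document}
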